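\documentclass[prl,twocolumn,showpacs]{revtex4}
\usepackage{amsmath}
\newcommand{\eq}[1]{(\ref{eq:#1})}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\cR}{{\cal R}}

\begin{document}
\title{\bf Polarization qubit phase gate with exponentially small error
in a driven atomic chain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a chain of $N$ continuously driven atoms acts as a deterministic
$\pi$ phase gate on the polarizations of two travelling photons. The multimode
scattering problem is solved in closed form. For Gaussian wave-packets and no
loss the infidelity is at most $4e^{-3N/7}$, whereas earlier passive arrays
converge as a power of $N$. For such wave-packets no passive Markovian medium
converges faster than exponentially, so the number of atoms is optimal up to a
constant factor.
\end{abstract}

\pacs{03.67.Lx, 42.50.Ex, 42.50.Gy}

\maketitle

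Light carries quantum information over long distances, and a qubit stored in its
polarization can be rotated with wave plates alone. The difficult task is to make
two such qubits interact. Linear optics and photodetection do so only
probabilistically~\cite{klm}. Gates mediated by atoms have been
demonstrated~\cite{expts}, but they need control pulses synchronized with the
photons. A \textit{passive} gate, in which the photons simply cross a medium that
is constant in time, would remove this requirement.

The operation usually sought is the quantum phase gate (QPG), which multiplies
one of the four two-qubit basis states by $e^{i\phi}$. The case $\phi=\pi$ is
maximally entangling. For travelling photons the value of $\phi$ is not a
sufficient test, because the interaction can also entangle the frequencies of the
two wave-packets. One has to find the fidelity $F$ of the full multimode output,
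and ask how many atoms are needed to reach a given $F$.

Ottaviani \textit{et al.}~\cite{otta} proposed a passive polarization QPG based
on the cross-Kerr effect in a driven rubidium gas. From its susceptibilities they
predicted $\phi\simeq\pi$ with about 65\% transmission. Multimode analyses later
showed that a local Kerr interaction between pulses moving together cannot give
both a large phase and a high fidelity~\cite{nogo}. Brod and Combes~\cite{brod}
avoided this obstacle by sending the photons in opposite directions through $N$
cross-Kerr sites. For Gaussian pulses their numerical results follow
$1-F\simeq0.537N^{-1.61}$. Related gates use pairs of two-level
atoms~\cite{konyk}, V-type emitters~\cite{schr}, two-mode chiral
waveguides~\cite{levy} or modulated emitters~\cite{floq}. In such uniform arrays
the collision phase depends on frequency. The pulses must then be spectrally
narrow and still fit inside the array, and this compromise leads to a power law.
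We know of no passive scheme with faster convergence, nor of a quantitative limit
valid for an arbitrary number of atoms.

Here we give a passive QPG whose error decreases exponentially with $N$, and we
prove that exponential convergence is the best possible. The construction joins
two known ideas. Excitations hopping between neighbouring two-level atoms behave
as fermions~\cite{lsm}, so their exchange gives a phase $\pi$ at every frequency.
Gorshkov \textit{et al.}~\cite{gors} used this for photons that are stored and
retrieved by control pulses (see also~\cite{clark}). The second idea is the
maximally flat filter of circuit theory~\cite{butter}, which we use to let the
photons enter and leave without any control pulse. What is new is the resulting
gate, the closed-form solution that controls its error at every $N$, and the
lower bound.

The qubits are a probe and a trigger photon, $i=P,T$, each in a superposition of
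the circularly polarized states
\begin{equation}
\ket{\sigma^{\pm}}_{i}=\int d\omega\,\xi_i(\omega)\,
\hat a^{\dagger}_{i\pm}(\omega)\ket{0},
\end{equation}
with $\omega$ measured from the common carrier. Our explicit estimates refer to
the Gaussian packets
\begin{equation}
\xi_P=\xi_T=\xi(\omega)=(\tau^{2}/2\pi)^{1/4}e^{-\tau^{2}\omega^{2}/4}.
\label{eq:gauss}
\end{equation}
Polarizing optics sends the $\sigma^{+}$ probe into the left end of the chain of
Fig.~\ref{fig1} and the $\sigma^{-}$ trigger into its right end. Each of the other
two components crosses its own linear copy of the chain, in which empty
resonators replace the atoms. The transmitted components are then recombined. A
lone transmitted photon therefore leaves in a normalized packet
$\ket{\tilde\sigma^{\pm}}_i$ whose shape does not depend on its polarization. The
truth table to be established is
\begin{eqnarray}
\ket{\sigma^{-}}_P\ket{\sigma^{-}}_T&\to&
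+\ket{\tilde\sigma^{-}}_P\ket{\tilde\sigma^{-}}_T,\label{eq:t1}\\
\ket{\sigma^{-}}_P\ket{\sigma^{+}}_T&\to&
+\ket{\tilde\sigma^{-}}_P\ket{\tilde\sigma^{+}}_T,\\
\ket{\sigma^{+}}_P\ket{\sigma^{+}}_T&\to&
+\ket{\tilde\sigma^{+}}_P\ket{\tilde\sigma^{+}}_T,\\
\ket{\sigma^{+}}_P\ket{\sigma^{-}}_T&\to&
-\ket{\tilde\sigma^{+}}_P\ket{\tilde\sigma^{-}}_T.\label{eq:t4}
\end{eqnarray}
Let $\Phi_1,\dots,\Phi_4$ be the right-hand sides and $\Psi_1,\dots,\Psi_4$ the
actual outputs. We use the entanglement fidelity
\begin{equation}
F=\Big|\frac14\sum_{a=1}^{4}\langle\Phi_a|\Psi_a\rangle\Big|^{2},
\label{eq:F}
\end{equation}
which is a lower bound on the average gate fidelity. As
in~\cite{brod,schr,pett}, single-photon delay and dispersion common to both
logical states are not counted as errors. Reflection is counted, and there is no
post-selection. With $d_a=\|\Psi_a-\Phi_a\|$, the inequality $1-y^2\le2(1-y)$
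gives
\begin{equation}
1-F\le\frac14\sum_a d_a^{2}.
\label{eq:Fd}
\end{equation}

\begin{figure}[t]
\setlength{\unitlength}{1mm}
\begin{picture}(84,22)
\put(0,6){\vector(1,0){13}}\put(0,8){$P,\sigma^{+}$}
\put(84,6){\vector(-1,0){13}}\put(75,8){$T,\sigma^{-}$}
\put(16,6){\circle{5}}\put(16,6){\makebox(0,0){$1$}}
\put(33,6){\circle{5}}\put(33,6){\makebox(0,0){$2$}}
\put(68,6){\circle{5}}\put(68,6){\makebox(0,0){$N$}}
\put(18.5,6){\line(1,0){12}}\put(22,1){$\pi/2$}
\put(35.5,6){\line(1,0){10}}\put(38,1){$\pi/2$}
\put(50.5,6){\makebox(0,0){$\cdots$}}
\put(55.5,6){\line(1,0){10}}\put(57,1){$\pi/2$}
\put(16,17){\vector(0,-1){8}}\put(14,18){$\Omega_1$}
\put(33,17){\vector(0,-1){8}}\put(31,18){$\Omega_2$}
\put(68,17){\vector(0,-1){8}}\put(66,18){$\Omega_N$}
\end{picture}
\caption{The nonlinear element of the gate. Identical $\Lambda$ atoms, driven by
\textit{cw} pumps $\Omega_j$, are joined by short lines of one-way phase $\pi/2$.
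Circulators (not shown) separate input from output at both ends. The pump
intensities follow Eq.~\eq{profile}.}
\label{fig1}
\end{figure}

We first specify the medium. Each atom has two ground states $\ket1$, $\ket3$ and
an excited state $\ket2$, and is initially in $\ket1$. The transition
$\ket2\to\ket1$ radiates at a rate $\Gamma$ into each of two one-sided arms, for
instance two crossed cavities in the bad-cavity limit. A pump of Rabi frequency
$\Omega_j$ drives $\ket3$--$\ket2$ at a large detuning $\Delta$. It is tuned to
two-photon resonance, light shift included. Adiabatic elimination of $\ket2$
leaves a two-level system with lowering operator $s_j=\ket1_j\langle3|$. In each
arm it obeys $b_{\rm out}=b_{\rm in}+\sqrt{\gamma_j}\,s_j$, where
$\gamma_j=\Gamma|\Omega_j|^2/4\Delta^2$. These two-level systems, with Markovian
coupling and negligible retardation, define our model. No further approximation
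is made, and loss is added at the end.

The right arm of atom $j$ is joined to the left arm of atom $j+1$ with a one-way
phase $\pi/2$. The fields $u$ and $v$ incident on the two atoms satisfy
$v=i(u+\sqrt{\gamma_j}s_j)$ and $u=i(v+\sqrt{\gamma_{j+1}}s_{j+1})$, so that
$u=(i\sqrt{\gamma_{j+1}}s_{j+1}-\sqrt{\gamma_j}s_j)/2$. This arm contributes
$-\gamma_js_j/2+\sqrt{\gamma_j}[s_j^\dagger,s_j]u$ to $\dot s_j$. Since
$[s_j^\dagger,s_j]s_j=-s_j$, the damping cancels~\cite{slh}. What remains is
generated by ($\hbar=1$)
\begin{equation}
H=\sum_{j=1}^{N-1}J_j\,(s_j^\dagger s_{j+1}+{\rm H.c.}),\quad
J_j=\tfrac12\sqrt{\gamma_j\gamma_{j+1}}.
\end{equation}
Only the outer arms of atoms $1$ and $N\ge2$ radiate. We call them the ports $L$
and $R$.

The atomic amplitudes $p_j$ for a lone probe and $q_j$ for a lone trigger obey
\begin{eqnarray}
i\dot p_j&=&\sum_k h_{jk}p_k-i\sqrt{\gamma_1}\,\xi_P(t)\,\delta_{j1},
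\label{eq:p}\\
i\dot q_j&=&\sum_k h_{jk}q_k-i\sqrt{\gamma_N}\,\xi_T(t)\,\delta_{jN},
\label{eq:q}
\end{eqnarray}
and vanish at $t=-\infty$. The nonzero elements of $h$ are
$h_{j,j+1}=h_{j+1,j}=J_j$, $h_{11}=-i\gamma_1/2$ and $h_{NN}=-i\gamma_N/2$. The
outgoing amplitudes are
\begin{eqnarray}
&&p_L=\xi_P+\sqrt{\gamma_1}\,p_1,\qquad p_R=\sqrt{\gamma_N}\,p_N,\nonumber\\
&&q_R=\xi_T+\sqrt{\gamma_N}\,q_N,\qquad q_L=\sqrt{\gamma_1}\,q_1 .
\end{eqnarray}
By unitarity, $(p_L,p_R)$ and $(q_L,q_R)$ are orthonormal. Let $\ket{P_>}$ be the
part of the probe packet that has not yet arrived at time $t$, and let
$\ket p=\sum_jp_js_j^\dagger\ket0$. Then $\ket P=\ket{P_>}+\ket p$ is the part
that has not yet left. The trigger states $\ket{T_>}$, $\ket q$ and $\ket T$ are
defined in the same way.

Now let both photons be present. The component of the state in which neither has
left by time $t$ is
\begin{equation}
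\ket{P_>}\ket{T_>}+\ket p\ket{T_>}+\ket q\ket{P_>}
+\sum_{j<k}c_{jk}s_j^\dagger s_k^\dagger\ket0 .
\label{eq:noexit}
\end{equation}
The first three terms follow the one-photon equations, since in them at most one
photon has reached the atoms. For $j<k$ the last term obeys
\begin{eqnarray}
i\dot c_{jk}&=&\sum_l(h_{jl}c_{lk}+h_{kl}c_{jl})\nonumber\\
&&-i\sqrt{\gamma_1}\,\xi_P\,\delta_{j1}q_k
-i\sqrt{\gamma_N}\,\xi_T\,\delta_{kN}p_j ,
\label{eq:c}
\end{eqnarray}
with $c_{jj}=0$, because an atom cannot be excited twice. As $h$ is tridiagonal,
no amplitude with reversed indices occurs. The solution is
\begin{equation}
c_{jk}=p_jq_k-p_kq_j .
\label{eq:slater}
\end{equation}
Indeed, \eq{slater} vanishes for $j=k$. Its derivative reproduces \eq{c} up to
source terms in $\delta_{k1}$ and $\delta_{jN}$, which are zero for $j<k$. This is
where we use that the photons enter from opposite ends.

The amplitude for a first photon to leave at time $t$ is found by applying to
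\eq{noexit} the output operator of the port, $b_{\rm in}(t)+\sqrt{\gamma}\,s$
with the appropriate end atom~\cite{gz}. Using \eq{slater}, the remaining
excitation is left in the state
\begin{eqnarray}
L:&\ &p_L(t)\ket T-q_L(t)\ket P+2q_L(t)\ket{P_>},\label{eq:L}\\
R:&\ &q_R(t)\ket P-p_R(t)\ket T+2p_R(t)\ket{T_>}.\label{eq:R}
\end{eqnarray}
From then on it evolves as a single photon, so \eq{L} and \eq{R} solve the
scattering problem. We write the output as $\Psi_4=\Psi_F+2Y$, where $2Y$ comes
from the last term of each line. Then
\begin{equation}
\|Y\|^2=\int dt\,|p_R|^2\langle T_>|T_>\rangle
+\int dt\,|q_L|^2\langle P_>|P_>\rangle .
\label{eq:Y}
\end{equation}
Each integral is the probability that one of two independent photons is
transmitted before the other arrives. Let $W$ be the larger of the two, and let
$\cR$ be the larger of the reflection probabilities $\|p_L\|^2$ and $\|q_R\|^2$.

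Up to a sign, the amplitude of $\Psi_F$ for exits at $(\mu,t)$ and $(\nu,t')$ is
$p_\mu(t)q_\nu(t')-q_\mu(t)p_\nu(t')$. This is a determinant of orthonormal
functions, so $\|\Psi_F\|=1$. As a check, \eq{L} and \eq{R} give
$\langle\Psi_F|Y\rangle=-\|Y\|^2$, and hence $\|\Psi_4\|=1$. With one photon in
each port, the amplitude of $\Psi_F$ is $p_L(t_L)q_R(t_R)-p_R(t_R)q_L(t_L)$,
whichever photon leaves first. The ideal output is
$\Phi_4=-p_R(t_R)q_L(t_L)/(\|p_R\|\|q_L\|)$. Since
$\langle p_L|q_L\rangle=-\langle p_R|q_R\rangle$,
\begin{equation}
\langle\Phi_4|\Psi_F\rangle=\|p_R\|\|q_L\|
+\frac{|\langle p_R|q_R\rangle|^2}{\|p_R\|\|q_L\|}\ge1-\cR .
\end{equation}
Thus $d_4\le\sqrt{2\cR}+2\sqrt{2W}$. In the other three rows the photons travel
separately and $\langle\Phi_a|\Psi_a\rangle=\|p_R\|\|q_L\|$, so
$d_a^2\le2\cR$. Equation~\eq{Fd} gives
\begin{equation}
1-F\le\frac14\sum_ad_a^2\le2\left(\cR+W+\sqrt{\cR W}\right).
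\label{eq:main}
\end{equation}
This holds for all rates $\gamma_j$ and for any two packets, equal or not. The
only errors are reflection and early exit, and both are one-photon quantities.

We therefore need a chain that is transparent and also slow. Setting
$x_j=i^j\sqrt{\gamma_j}\,p_j$ and $g_j=2/\gamma_j$ turns \eq{p} into
\begin{equation}
g_j\dot x_j=x_{j-1}-x_{j+1},
\label{eq:ladder}
\end{equation}
with $x_0=-x_1-2i\xi_P$ and $x_{N+1}=x_N$. These are the Kirchhoff equations of
an $LC$ ladder with elements $g_j$ between two unit resistors. We choose the pump
intensities so that
\begin{equation}
\gamma_j=\frac{\omega_c}{\sin\theta_j},\quad
\theta_j=\frac{(2j-1)\pi}{2N},\quad
\omega_c\tau=\sqrt{\frac{6N}{7}},
\label{eq:profile}
\end{equation}
and take $\omega_c$ as the unit of frequency. For $g_j=2\sin\theta_j$ a classical
result~\cite{butter} states that an input $e^{zt}$ is transmitted with amplitude
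$1/B(z)$, up to a constant phase, where
\begin{equation}
B(z)=\prod_{j=1}^N(z+\sin\theta_j+i\cos\theta_j)
\end{equation}
and $|B(i\omega)|^2=1+\omega^{2N}$. The chain is mirror symmetric, so it is enough
to consider the probe.

To bound the reflection, put $m=\tau^2/2=3N/7$ and $r=3/7$. For $y\ge0$ one has
$y/(1+y)\le r^r(1-r)^{1-r}y^r\le0.506\,y^r$. Taking $y=\omega^{2N}$,
\begin{eqnarray}
\cR&\le&0.506\int d\omega\,|\xi(\omega)|^2|\omega|^{2m}\nonumber\\
&=&0.506\,\frac{(m-\frac12)!}{\sqrt\pi\,m^m}\le0.72\,e^{-3N/7}.
\label{eq:Rb}
\end{eqnarray}
The last step uses $(m-\frac12)!\le\sqrt{2\pi}(m/e)^m$~\cite{ineq}.

To bound the early exit we continue $B$ into the right half-plane. It has no zeros
there, so for $\kappa>0$ Poisson's formula gives
\begin{equation}
\ln|B(\kappa+i\omega)|=\int\frac{dx}{2\pi}\,
\frac{\kappa\ln(1+x^{2N})}{\kappa^2+(x-\omega)^2}.
\end{equation}
The logarithm is nonnegative, and for $|x|>1$ it exceeds $2N\int_1^{|x|}dy/y$. The
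weight that the normalized Lorentzian gives to $|x|>y$ is smallest at $\omega=0$,
where it equals $(2/\pi)\arctan(\kappa/y)$. Hence, for every $\omega$,
\begin{equation}
|B(\kappa+i\omega)|^{-2}\le e^{-NG(\kappa)},\quad
G(\kappa)=\frac4\pi\int_0^\kappa\frac{\arctan y}{y}\,dy .
\end{equation}
By causality, $e^{-\kappa t}p_R$ is obtained from $e^{-\kappa t}\xi_P$ through the
filter $1/B(\kappa+i\omega)$. The intensity $|\xi(t)|^2$ is a Gaussian of variance
$\tau^2/4$, so Parseval's identity yields
\begin{equation}
\int dt\,e^{-2\kappa t}|p_R|^2\le e^{-NG(\kappa)+\kappa^2\tau^2/2}.
\end{equation}
Moreover $\langle T_>|T_>\rangle\le\frac12e^{-2\kappa t+\kappa^2\tau^2/2}$
whenever $\kappa\tau\ge\sqrt{2/\pi}$~\cite{ineq}. We take $\kappa=2/3$, which
meets this condition for $N\ge2$ and gives $\kappa^2\tau^2=8N/21$. The alternating
series of $G$ gives
\[
G\ge\frac4\pi\Big(\kappa-\frac{\kappa^3}{9}+\frac{\kappa^5}{25}
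-\frac{\kappa^7}{49}\Big)>0.812>\frac{17}{21}.
\]
Therefore $W\le\frac12e^{-3N/7}$. Inserting this and \eq{Rb} in \eq{main}, we
obtain for every $N\ge2$
\begin{equation}
1-F\le4\,e^{-3N/7}.
\label{eq:result}
\end{equation}

Errors below $10^{-2}$, $10^{-3}$, $10^{-4}$ and $10^{-6}$ are thus guaranteed
with 14, 20, 25 and 36 atoms. The fit of Ref.~\cite{brod}, extrapolated beyond
$N=20$, calls for about 12, 50, 200 and 3600 sites. At $N=20$ that work finds an
error of $4\times10^{-3}$, while \eq{result} is below $8\times10^{-4}$. For $N=20$
and $\tau=1\,\mu$s, the rates $\gamma_j/2\pi$ range from 0.66 to 8.4~MHz and the
group delay is $1/(\omega_c\sin\theta_1)\simeq3.1\,\mu$s. An offset $t_0$ between
the two arrival times leaves $\cR$ unchanged and multiplies the bound on $W$ by at
most $e^{4\omega_c|t_0|/3}$.

We now show that no other medium improves on the exponential law. Consider any
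gate in which one polarization of each photon enters a medium while the other
follows a separate linear path. Let the medium have a time-independent Hamiltonian
that conserves the number of excitations. Let it have one state with no
excitation and $n$ states with one, internal cavity modes included. It may couple
through lowering operators $L_\mu$ to any finite number of Markovian channels, and
nothing is assumed about its doubly excited states. We allow arbitrary lossless,
time-independent linear optics in front of it, and arbitrary orthonormal
reference packets at the outputs of the respective paths. For the inputs
\eq{gauss} we claim that
\begin{equation}
1-F\ge60^{-4n-1}.
\label{eq:lower}
\end{equation}
This makes quantitative the known fact that a localized scatterer cannot produce
a conditional phase without spectral entanglement~\cite{xu}.

Let $\Psi_0$ be the output of the medium for two independent photons, and let
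$d=\|\Psi_4+\Psi_0\|$. Absorbing a global phase in the reference packets, we have
$\sum_ad_a^2=8(1-\sqrt F)\le8(1-F)$. The first three rows have product outputs
$p'\otimes q$, $p'\otimes q'$ and $p\otimes q'$, where a prime denotes the linear
path. The tensor product of the first and the third equals, up to ordering, that
of the second with $p\otimes q$. Hence $p\otimes q$ lies within $d_1+d_2+d_3$ of
the product of its reference packets. Bosonic symmetrization enlarges distances by
at most $\sqrt2$, so $d\le d_4+\sqrt2(d_1+d_2+d_3)$. The Schwarz inequality gives
\begin{equation}
d^2\le56\,(1-F).
\label{eq:dF}
\end{equation}

The form \eq{noexit} holds for any such medium, with a different doubly excited
term. After a first exit at $(\mu,t)$, the part of the state that has not yet
arrived is $p_\mu\ket{T_>}+q_\mu\ket{P_>}$, just as for independent photons. The
interaction changes only the part inside the medium, by some vector
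$\ket{w_\mu(t)}$. For $t<t'$ the amplitude of $\Psi_c=\Psi_4-\Psi_0$ is therefore
$\langle0|L_\nu e^{-ih(t'-t)}\ket{w_\mu(t)}$, where $h$ is now the $n\times n$
effective Hamiltonian of the medium. Eigenvectors of $h$ with real eigenvalues are
decoupled from all channels and can be dropped. At the frequencies
$\omega=E/2+x$ and $\omega'=E/2-x$, the amplitude of $\Psi_c$ is proportional to
\begin{equation}
\langle0|L_\nu\frac{1}{\omega'-h}\ket{w_\mu(E)}
+\langle0|L_\mu\frac{1}{\omega-h}\ket{w_\nu(E)} .
\end{equation}
Let $\rho_c(E,x)$ be the spectral density of $\Psi_c$, summed over channels. At
fixed $E$ it is an integrable rational function of $x$, with at most $k=2n$ poles
in the upper half-plane.

Linear scattering is unitary at each frequency, so $p(\omega)$ and $q(\omega)$ are
orthogonal vectors of length $|\xi(\omega)|$. The density of $\Psi_0$ is then
$\rho_0=f(E)\,\tau e^{-\tau^2x^2}/\sqrt\pi$, with $f>0$ and $\int f\,dE=1$. From
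$\|\Psi_c+2\Psi_0\|=d$ we get $\|\sqrt{\rho_c}-2\sqrt{\rho_0}\|\le d$. Since
$\|\Psi_c\|\le2$, the Schwarz inequality gives
\begin{equation}
\int dE\,dx\,|\rho_c-4\rho_0|\le4d .
\label{eq:L1}
\end{equation}
Take the transform $\int dx\,e^{2i\tau xy}$ at fixed $E$ and divide by $4f(E)$.
Then $4\rho_0$ becomes $e^{-y^2}$. For $y\ge0$, $\rho_c$ becomes a sum $S(y)$ of
exponentials times polynomials, of total order at most $k$. Let $\epsilon_k$ be
the infimum of $\sup_{y\ge0}|S(y)-e^{-y^2}|$ over all such sums. Equation~\eq{L1}
implies $d\ge\epsilon_k$.

We estimate $\epsilon_k$ by Kronecker's rank argument. Equally spaced samples of
$S$ obey a linear recurrence of order $k$. The matrix
$S\big((j+l)/2\sqrt k\big)$, with $j,l=0,\dots,k$, is thus singular. The
corresponding matrix for the Gaussian is
\begin{equation}
K_{jl}=e^{-j^2/4k}\,z_j^{\,l}\,e^{-l^2/4k},\qquad z_j=e^{-j/2k}.
\end{equation}
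A null vector $v$ of the matrix $S$ satisfies $v=K^{-1}(K-S)v$, and so
$\epsilon_k\sum_{jl}|(K^{-1})_{jl}|\ge1$. The inverse of the Vandermonde matrix
$z_j^{\,l}$ consists of the coefficients of the polynomials
$\prod_{l\ne j}(z-z_l)/(z_j-z_l)$. Here $z_l\le1$ and
$|z_j-z_l|\ge|j-l|/(2k\sqrt e)$. The two diagonal factors contribute at most
$e^{k/2}$, so that
\begin{equation}
\sum_{jl}|(K^{-1})_{jl}|\le e^{k/2}\sum_{j=0}^k
\frac{(4k\sqrt e)^k}{j!\,(k-j)!}\le(8e^2)^k ,
\end{equation}
where we used $k!\ge(k/e)^k$. As $8e^2<60$, we find $d\ge60^{-2n}$, and \eq{dF}
proves \eq{lower}. Our chain has $n=N$. The least number of atoms, each with a
bounded number of levels, that reaches an error $\epsilon$ is therefore of order
$\ln(1/\epsilon)$. The constants in \eq{result} and \eq{lower} are far apart, and
we do not claim that either is sharp.

Spontaneous emission out of the guided modes sets the practical limit. Let $\eta$
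be the ratio of the unguided to the guided decay rate of $\ket2$. The pump scales
both rates alike, so unguided photons are scattered at the rate
$\Lambda=2\eta\sum_j\gamma_js_j^\dagger s_j$. We count every such event as an
error. Let $\Psi(t)$ be the lossless state of atoms and field, and put
$\ell=\int dt\,\langle\Psi|\Lambda|\Psi\rangle$. Let $\Psi'(t)$ evolve with the
extra term $-i\Lambda/2$, and let $\ell'$ be the same integral for $\Psi'$. At the
end $\|\Psi'\|^2=1-\ell'$. Integrating
$d\langle\Psi|\Psi'\rangle/dt=-\langle\Psi|\Lambda|\Psi'\rangle/2$ gives
\begin{equation}
\ell'/2\le|1-\langle\Psi|\Psi'\rangle|\le\sqrt{\ell\ell'}/2 .
\end{equation}
Hence $\ell'\le\ell$, and the full lossy output, scattered light included, lies
within $\sqrt\ell$ of the lossless one.

For one photon $\ell=2\eta\int d\omega\,|\xi|^2\sum_j|x_j|^2$, where $x_j$ is now
the response to a unit input $e^{-i\omega t}$. The sum is at most
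$N/(1-2|\omega|)$ for $|\omega|<1/2$, and at most $2N^3$ for all
$\omega$~\cite{stored}. The spectral weight beyond $|\omega|=N^{-1/4}$ is at most
$e^{-3\sqrt N/7}$. The one-photon value therefore obeys
$\ell_1\le2\eta N[1+o(1)]$ at large $N$. For two photons in the chain, the
decomposition $\Psi_F+2Y$ holds at all times. The determinant has occupations
$|p_j|^2+|q_j|^2$, and in $Y$ only one photon is still to be scattered. Thus
$\sqrt\ell\le\sqrt{2\ell_1}+2\sqrt{8\eta N^3W}$. Taking the linear copies to be
lossless and averaging over the four rows, \eq{Fd} gives
\begin{equation}
\sqrt{1-F}\le2e^{-3N/14}+\sqrt{2\eta N[1+o(1)]}.
\end{equation}
With $N=\lceil\frac73\ln(1/\eta)\rceil$ we obtain, as $\eta\to0$,
\begin{equation}
1-F\le\left[\tfrac{14}{3}+o(1)\right]\eta\ln(1/\eta).
\label{eq:loss}
\end{equation}
By comparison, balancing an error $N^{-1.61}$ against a loss proportional to
$\eta N$ leaves an error of order $\eta^{0.62}$. The requirement on $\eta$ is
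still severe: for $N=20$ and $\eta=10^{-3}$ the leading loss term is 4\%.

In conclusion, a driven atomic chain realizes the passive polarization QPG sought
in~\cite{otta}, with a rigorous multimode error bound and without post-selection.
The number of atoms needed for an error $\epsilon$ falls from the power of
$1/\epsilon$ found for uniform arrays~\cite{brod} to $\ln(1/\epsilon)$, which is
the optimal order for Gaussian photons. Unlike the spin-wave gate of~\cite{gors},
the scheme has no storage or retrieval step, and its bound includes the entry and
exit of the photons. Unlike the single-emitter gate of~\cite{pett}, which reaches
99.2\% after 17 scatterings, it needs no modulators or switches. Smaller passive
nodes can work well for specially shaped photons~\cite{tian}, to which \eq{lower}
does not apply, whereas \eq{main} holds for every pulse shape. At the 99\% level
the arrays of~\cite{brod,schr} use slightly fewer sites than our bound guarantees.
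The advantage begins at about 15 atoms and grows without limit as the target
error decreases. Its price is a separately adjusted pump for each atom and a
stable phase in each link.

\begin{thebibliography}{99}
\bibitem{ineq}The ratio $(m-\frac12)!/[\sqrt{2\pi}(m/e)^m]$ tends to 1 by
Stirling's formula. It increases with $m$, because the digamma function obeys
$\psi(m+\frac12)>\ln m$. For the second inequality,
$\langle T_>|T_>\rangle=Q(2t/\tau)$, where $Q$ is the standard normal tail. Put
$b=\kappa\tau\ge\sqrt{2/\pi}$. For $y\ge0$,
$Q(y)\le\frac12e^{-y^2/2}\le\frac12e^{-by+b^2/2}$. For $y<0$,
$Q(y)\le\frac12+|y|/\sqrt{2\pi}\le\frac12e^{b|y|}$.
\bibitem{stored}Put $U_j=|x_j|^2+|x_{j+1}|^2$ and $I_j={\rm Im}(x_j^*x_{j+1})$, so
that $|I_j|\le U_j/2$, $I_N=0$ and $U_N\le2$. Equation~\eq{ladder} gives
$U_{j-1}-U_j=\omega g_j(I_{j-1}-I_j)$. Summing by parts,
$U_j=U_N+\omega g_{j+1}I_j+\omega\sum_{l=j+1}^{N-1}(g_{l+1}-g_l)I_l$. The $g_l$
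first rise and then fall within $[0,2]$, so
$g_{j+1}+\sum_l|g_{l+1}-g_l|\le4$. Hence $\max U\le2+2|\omega|\max U$. Adding the
sites in pairs, with $|x_N|\le1$ when $N$ is odd, gives the first bound. For the
second, $\sum_j(|p_j|^2+|q_j|^2)=-2\,{\rm Im\,tr}(\omega-h)^{-1}$. The eigenvalues
of $h$ are the transmission poles $\cos\theta_j-i\sin\theta_j$, and
$\sin\theta_j\ge1/N$. This sum is therefore at most $2N^2$, while
$\gamma_j\le N$.
\end{thebibliography}

\end{document}
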